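\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\iv}{^{-1}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\Ot}{\widetilde O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}

\begin{document}
\title{Verbal Dehn functions of abelian and solvable varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Birget, Ol'shanskii, Rips and Sapir \cite{BORS} proved that the Dehn
function of the ambient group in Higman's embedding theorem can be bounded
in terms of the complexity of the word problem of the embedded group. For
relatively free groups, Ol'shanskii and Sapir \cite{OS} gave an explicit
construction. There the running time of a machine is replaced by an
invariant of the variety, its {\em verbal Dehn function} $f$, which
measures how hard it is to deduce the laws of the variety from a defining
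law. The resulting finitely presented group has isoperimetric function
$n^2f(n^2)^2$.

Upper bounds for the verbal Dehn functions of Burnside varieties are
discussed in \cite{OS} and \cite{GI}. It is also observed in \cite{OS} that
the variety of solvable groups of a given derived length has a
polynomially bounded verbal Dehn function, and that some finitely based
solvable variety has a non-recursive one. Ol'shanskii and Sapir asked for
the growth of this function for the varieties of solvable groups of given
derived length and of nilpotent groups of given class. They asked the same
about the number of applications of the law.

We answer the second question for every derived length. We answer the first
one exactly for abelian groups, and up to logarithmic factors for all other
derived lengths and for nilpotent groups of class 2.

Here are the definitions. Let $F$ be the free group of countable rank. We
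write $\cj{g}{a}=gag\iv$ and $[a,b]=aba\iv b\iv$. Let $v=v(x_1,\dots,x_k)$
be a word. Every element $w$ of the corresponding verbal subgroup of $F$ has
a factorization
$$w=\prod_{j=1}^N u_j\,v(X_{j1},\dots,X_{jk})^{\pm1}u_j\iv. \eqno(1.1)$$
We call $\sigma_j=\sum_i|X_{ji}|$ the {\em size} of the $j$-th factor. The
{\em cost} $A_v(w)$ is the minimum of $\sum_j\sigma_j$ over all
factorizations (1.1), and the {\em verbal length} of $w$ is the minimum of
$N$. Both are subadditive and invariant under conjugation. Their maxima over
the elements $w$ of length at most $n$ are denoted by $f_v(n)$ and
$N_v(n)$. The function $f_v$ is the verbal Dehn function. Up to constant
factors, both functions depend only on the variety defined by $v$. The
number of variables in $w$ is not restricted.

\begin{theorem}\label{ab}
The verbal Dehn function of the variety of abelian groups is
$\Theta(n\log^2n)$.
\end{theorem}

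Put $\delta_0=x_1$, and let $\delta_{d+1}$ be the commutator of two copies
of $\delta_d$ in disjoint sets of variables. The verbal subgroup of
$\delta_d$ is the $d$-th derived subgroup $F^{(d)}$.

\begin{theorem}\label{sol}
Let $d\ge1$. For the variety of solvable groups of derived length at most
$d$ we have
$$N_{\delta_d}(n)=\Theta\bigl(n^{2^{d-1}}\bigr).$$
Moreover there are positive constants $c,C$ depending on $d$ such that, for
all large $n$,
$$c\,n^{2^{d-1}}\log n\ \le\ f_{\delta_d}(n)\ \le\ n^{2^{d-1}}(\log n)^C.$$
\end{theorem}

So the degree of growth is 2 for metabelian groups, and it doubles with
each step of the derived series. The two functions have the same degree but
are never equivalent.

\medskip
{\bf Remark.} It follows that the explicit finitely presented group of
\cite{OS} containing a free solvable group of derived length $d$ has
isoperimetric function $n^{2^{d+1}+2}(\log n)^{O(1)}$, and that the
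estimate $n^2f(n^2)^2$ cannot give a smaller exponent. In contrast, the word
problem in free solvable groups is solvable in cubic time for every $d$
\cite{MRUV}. Thus for large $d$ it is much harder to deduce a law than to
recognize one.
\medskip

\begin{theorem}\label{nil}
Let $f$ be the verbal Dehn function of the variety of nilpotent groups of
class at most $c$. Then $f(n)=\Omega(n^{(c+2)/2})$ for even $c\ge2$, and
$f(n)=\Omega(n^{(c+1)/2}\log n)$ for odd $c$. If $c=2$, then also
$f(n)=O(n^2\log^2n)$.
\end{theorem}

We do not determine the power of the logarithm for $d\ge2$ or for $c=2$.
For $c\ge3$ we do not have a matching upper bound.

The earlier work closest to Theorem \ref{ab} is about sorting a permutation
by reversals of segments, where the price of a reversal is its length.
Pinter and Skiena \cite{PS} sorted at total price $O(n\log^2n)$, and Lemma
\ref{sort} uses their recursion. Kozma \cite{Ko} proved the matching lower
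bound with a potential function. The difficulty in the free group is that a
factorization (1.1) may create any number of new occurrences of a letter
and cancel them later, so there is no sequence of permutations to follow.
We use curves on surfaces instead. The estimate for one scale in Section 6
is analogous to Floyd's bound for permuting data in blocks \cite{Fl}. It is
also related to the bound of Hubard, de Mesmay and Parlier \cite{HMP} for
crossing numbers of dense graphs on surfaces.

The upper bounds in Theorem \ref{sol} use the description of $F/[R,R]$ by
flows on the Cayley graph of $F/R$ \cite{DLS,MRUV}, and the spanning trees
of Elkin, Emek, Spielman and Teng \cite{EEST}. The lower bounds extend the
classical estimate of commutator length by the rank of a bilinear form. For
other results on verbal length see Calegari and Zhuang \cite{CZ}.

Below, implied constants may depend on $d$ or $c$. We write $\Ot(n^a)$ for
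$O(n^a\log^C(2n))$, where $C$ is such a constant.

\section{Short products}

Conjugating a whole factor of (1.1) costs nothing, but a conjugator inside
an argument of $v$ has to be paid for. So we need to control the
conjugators that appear when commutators are expanded.

A product $a_1\cdots a_m$ of elements of $F$ is called {\em $\ell$-short}
if $|a_1\cdots a_i|\le\ell$ for all $i$. In this case $|a_i|\le2\ell$.

\begin{lm}\label{exp}
Let $a=a_1\cdots a_m$ and $b=b_1\cdots b_{m'}$ be $\ell$-short products,
$m,m'\ge1$. Then $[a,b]$ is a $20\ell$-short product of factors
$\cj{h_{ij}}{[a_i,b_j]}$, one for each pair $(i,j)$, with
$|h_{ij}|\le6\ell$. The first factor corresponds to $(1,1)$, and
$h_{11}=1$.
\end{lm}

$\Box$ Put $p_i=a_1\cdots a_i$ and $q_j=b_1\cdots b_j$. The identities
$[xy,z]=\cj{x}{[y,z]}\,[x,z]$ and $[x,yz]=[x,y]\,\cj{y}{[x,z]}$ give
$$[a,b]=\prod_{i=m}^{1}\ \prod_{j=1}^{m'}\cj{p_{i-1}q_{j-1}}{[a_i,b_j]},$$
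where $i$ decreases. The initial product ending with the factor $(i,j)$
equals $[a,b]\,[p_i,b]\iv\,\cj{p_{i-1}}{[a_i,q_j]}$, so its length is at
most $16\ell$. The factor $(1,1)$ is $z=[a_1,b_1]$, and $|z|\le4\ell$. Move
it to the front, conjugating the earlier factors by $z\iv$. The initial
products that change are multiplied by $z$ on the right. $\Box$

\begin{lm}\label{multi}
Fix $r\ge0$ and put $k=2^r$. Let $W_i=W_{i,1}\cdots W_{i,m_i}$,
$1\le i\le k$, be non-empty $\ell$-short products. Then
$\delta_r(W_1,\dots,W_k)$ is an $O(\ell)$-short product of factors
$$\delta_r(\cj{h_1}{W_{1,j_1}},\dots,\cj{h_k}{W_{k,j_k}}),\qquad
|h_i|=O(\ell),$$
one for each tuple $(j_1,\dots,j_k)$. The $h_i$ depend on the tuple. The
first factor corresponds to $(1,\dots,1)$, and all its $h_i$ are trivial.
\end{lm}

$\Box$ For $r=0$ there is nothing to prove. For the inductive step, apply
Lemma \ref{exp} to the products obtained for the two halves of $\delta_r$,
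and distribute each new conjugator over the arguments. $\Box$

\section{Sorting and tours}

Let $P(\lambda)$ be the set of products $\prod_j[X_j,Y_j]$ with
$X_j,Y_j\ne1$ and $\sum_j(|X_j|+|Y_j|)\le\lambda$. No conjugators are
allowed here. We call $|X_j|+|Y_j|$ the size of the commutator
$[X_j,Y_j]$. Such a product is $2\lambda$-short and has at most $\lambda$
factors.

Suppose that a word $u$, not necessarily reduced, is divided into non-empty
subwords called {\em blocks}. An {\em exchange} replaces $AUVD$ by $AVUD$,
where $A,U,V,D$ are made of whole blocks. Its {\em price} is the length of
the word $UV$. Observe that
$$(AUVD)(AVUD)\iv=\cj{A}{[U,V]}=[\cj{A}{U},\cj{A}{V}]. \eqno(3.1)$$

\begin{lm}\label{sort}
Let $u$ have length $s$, and let $u'$ be obtained by permuting its blocks.

(1) One can pass from $u$ to $u'$ by exchanges of total price
$O(s\log^2(2s))$.

(2) $u(u')\iv\in P(\lambda)$ for some $\lambda=O(s\log^2(2s))$.

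In particular, every element of $F'$ of length at most $s$ lies in
$P(\lambda)$ for some $\lambda=O(s\log^2(2s))$.
\end{lm}

$\Box$ Suppose first that some blocks are marked and have to be brought to
the left of the others. Divide the list of blocks in half, solve the
problem in each half, and make one exchange in the middle. This recursion
has depth $O(\log(2s))$.

For a general permutation, mark the blocks which form the first half of
the list of blocks of $u'$. Bring them to the left, and then treat the two
halves recursively. The total length of the subwords handled in all calls
of the two recursions is $O(s\log^2(2s))$. This proves (1).

For (2) it suffices to show that a call on a subword of length $t$ adds
$O(t)$ to the total size of the commutators. Successive rearrangements
correspond to multiplying the quotients. By (3.1), an exchange within the
subword contributes one commutator of size at most $4t$. Finally, suppose
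that the subword is $u_1u_2$, that $u_i$ is rearranged into $u_i'$, and put
$Q_i=u_i(u_i')\iv$. Then
$$u_1u_2(u_1'u_2')\iv=Q_1\,[u_1',Q_2]\,Q_2.$$
Neither $Q_1$ nor $Q_2$ is conjugated here, and the new commutator has size
at most $2t$.

For the last statement, take the letters as blocks and bring all
occurrences of each generator together. The resulting word is freely
trivial. $\Box$

\medskip
We need a version of this lemma for the commutator subgroup of an arbitrary
normal subgroup. Rewriting in Schreier generators can square the length of
a word. To avoid this we use the following consequence of \cite{EEST}:
{\em a connected graph with at most $n$ vertices has a random spanning tree
$T$ such that, for every edge of the graph, the expected distance in $T$
between its ends is $O(\log^3(2n))$.} Loops and multiple edges do not
affect this statement.

\begin{lm}\label{rel}
Let $R$ be a normal subgroup of $F$, and let $w\in[R,R]$, $|w|\le n$. Then
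$w$ is an $\Ot(n)$-short product of factors $\cj{g_t}{[U_t,V_t]}$, where
$$U_t,V_t\in R,\qquad |g_t|=\Ot(n),\qquad \sum_t(|U_t|+|V_t|)=\Ot(n).$$
The constants do not depend on $R$.
\end{lm}

$\Box$ The fundamental group of the Cayley graph of $F/R$ is $R$. Hence $w$
labels a closed path which passes through every edge equally often in the
two directions. Let $\Gamma$ be the subgraph covered by this path. Choose a
spanning tree $T$ of $\Gamma$ such that the distances in $T$ between
consecutive vertices of the path add up to $\Ot(n)$.

Orient the edges of $\Gamma$, and let $T[a,b]$ denote the path in $T$ from
$a$ to $b$. For an edge $\varepsilon$ from $a$ to $b$, call the closed path
$p_\varepsilon=\varepsilon\,T[b,a]$ a {\em petal} at $a$. Replace every
passage $\varepsilon$ by $p_\varepsilon T[a,b]$, and every passage
$\varepsilon\iv$ by $T[b,a]p_\varepsilon\iv$. The label in $F$ does not
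change. We obtain a {\em tour}, that is, a closed walk in $T$ with petals
and their inverses inserted at its vertices, in which every petal has
exponent sum zero. Its length, including the lengths of the petals, is
$\Ot(n)$.

It is now enough to prove the following claim. {\em Let $\omega$ be a tour
of length $s\ge1$ whose walk in $T$ visits fewer than $2^r$ vertices. Then
its label is a $7rs$-short product of factors $\cj{g}{[U,V]}$ with
$U,V\in R$ and $|g|\le7rs$, and the sum of all $|U|+|V|$ is at most
$Crs\log^2(2s)$.} Here $C$ is the constant of Lemma \ref{sort} (1).

We use induction on $r$; the case $r=0$ is vacuous. The visited vertices
span a subtree. Choose a vertex $o$ in it whose removal leaves components
with fewer than $2^{r-1}$ vertices each. Write $\omega=\alpha\beta$, where
$\alpha$ ends with a visit of the walk to $o$. The tour $\beta\alpha$
consists of blocks of two kinds: petals at $o$ and their inverses, and
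excursions into the components. Permute the blocks so that those belonging
to one petal or to one component are consecutive, and call the result
$\omega'$.

All blocks are closed paths, so their labels lie in $R$. By Lemma
\ref{sort} (1) and (3.1), the label of $\beta\alpha(\omega')\iv$ is a
$2s$-short product of factors of the required form. Their conjugators have
length at most $s$, and the sum of their $|U|+|V|$ is at most
$Cs\log^2(2s)$.

In $\omega'$ the petals at $o$ cancel. The rest is freely equal to
$\prod_i\varepsilon_i\omega_i\varepsilon_i\iv$, where $\varepsilon_i$ is
the edge from $o$ to the $i$-th component and $\omega_i$ is a tour in that
component. The length of this path is at most $s$. Apply the inductive
hypothesis to the non-empty $\omega_i$, concatenate the products, and
conjugate everything by the label of $\alpha$. The initial products and the
conjugators have length at most $5s+2+7(r-1)s\le7rs$. The bounds for the
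sums of $|U|+|V|$ add up as required. $\Box$

\section{Upper bounds for solvable varieties}

In this section $d\ge1$ and $e=2^{d-1}$. We first count factors. Conjugates
and inverses of values of $\delta_d$ are again values of $\delta_d$.

\begin{lm}\label{count}
$N_{\delta_d}(n)\le n^e$.
\end{lm}

$\Box$ Let $w=y_1\cdots y_n$, where the $y_t$ are letters or their
inverses, and put $w_t=y_1\cdots y_t$. For each $d\ge0$ we construct
representatives $s_t\in F^{(d)}w_t$, $0\le t\le n$, such that $s_0=1$ and
equal cosets have equal representatives. For $d\ge1$, each element
$z_t=s_{t-1}y_ts_t\iv$ will be a product of at most $n^{e-1}$ values of
$\delta_d$. This suffices, because for $w\in F^{(d)}$ we get $s_n=1$ and
$w=z_1\cdots z_n$.

For $d=0$ put $s_t=1$. Suppose that the representatives are constructed for
$d$. The element $z_t\in F^{(d)}$ depends only on the edge of the Cayley
graph of $F/F^{(d)}$ traversed at step $t$, and it is inverted if the edge
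is reversed. Orient and number the edges used by the path $w$, and let
$\zeta_1,\dots,\zeta_k$ be the corresponding elements. Let $\phi_t(i)$ be
the algebraic number of passages of the path $w_t$ through the $i$-th edge.
Put
$$s_t'=\zeta_1^{\phi_t(1)}\cdots\zeta_k^{\phi_t(k)}s_t.$$
Since $w_t=z_1\cdots z_ts_t$, we have $s_t'\in F^{(d+1)}w_t$. Both $\phi_t$
and $s_t$ depend only on the coset $F^{(d+1)}w_t$, and hence so does
$s_t'$.

If step $t$ uses the $i$-th edge, then $s_{t-1}'y_t(s_t')\iv$ is conjugate
to $[Z,\zeta_i^{\pm1}]$, where $Z=\prod_{j>i}\zeta_j^{\phi_t(j)}$. For
$d=0$ this is one value of $\delta_1$. For $d\ge1$ the element $Z$ is a
product of at most $n\cdot n^{e-1}$ values of $\delta_d$, and
$\zeta_i^{\pm1}$ is a product of at most $n^{e-1}$ such values. So the
commutator expands into at most $n^{2e-1}$ values of $\delta_{d+1}$.
$\Box$

\medskip
The bound for the cost is more delicate. A word of length $n$ may need
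about $n^e$ factors, so their average size has to be polylogarithmic. Write
$A=A_{\delta_d}$ and $\delta=\delta_{d-1}$, so that
$$\delta_d(x_1,\dots,x_{2e})=\delta([x_1,x_2],\dots,[x_{2e-1},x_{2e}]).$$
A {\em pattern} of level $d$ is an expression
$$\delta(\cj{g_1}{W_1},\dots,\cj{g_e}{W_e}),\qquad W_i\in F',$$
together with numbers $s_i\ge\max(1,|W_i|)$. For $s=(s_1,\dots,s_e)$ put
$$\Pi(s)=\prod_is_i,\qquad E(s)=\sum_i\prod_{j\ne i}s_j.$$
We first divide a word into patterns, and then estimate the cost of one
pattern.

\begin{lm}\label{pat}
Every $w\in F^{(d)}$ of length at most $n$ is an $\Ot(n)$-short product of
patterns of level $d$ in which all $|g_i|$ and $s_i$ are $\Ot(n)$. The
sums over these patterns satisfy
$$\sum\Pi(s)=\Ot(n^e),\qquad\sum E(s)=\Ot(n^{e-1}).$$
\end{lm}

$\Box$ For $d=1$ take the single pattern $w$ with $s_1=n$. Let
$w\in F^{(d+1)}$. Apply Lemma \ref{rel} with $R=F^{(d)}$, discard the
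trivial factors, and put $n_t=|U_t|+|V_t|$. By induction, $U_t$ and $V_t$
are $\Ot(n_t)$-short products of patterns of level $d$. Expand
$[U_t,V_t]$ by Lemma \ref{exp} and conjugate by $g_t$. A conjugate of a
commutator of two patterns of level $d$ is a pattern of level $d+1$. So we
obtain an $\Ot(n)$-short product of such patterns, with the required bounds
on $|g_i|$ and $s_i$.

For the concatenation of two tuples we have $\Pi(s,s')=\Pi(s)\Pi(s')$ and
$E(s,s')=E(s)\Pi(s')+\Pi(s)E(s')$. Hence the two sums are at most
$\sum_t\Ot(n_t^{2e})$ and $\sum_t\Ot(n_t^{2e-1})$. Since $2e-1\ge1$ and
$\sum_tn_t=\Ot(n)$, the lemma follows. $\Box$

\begin{lm}\label{cost}
Let $W_i\in P(\lambda_i)$, where $1\le\lambda_i\le\ell$, and let
$|g_i|\le\ell$. Then
$$A\bigl(\delta(\cj{g_1}{W_1},\dots,\cj{g_e}{W_e})\bigr)
=O\bigl(\ell\log(2\ell)\,E(\lambda)\bigr).$$
\end{lm}

$\Box$ We begin with a rough estimate. Suppose that $W_i$ is a product of
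$m_i$ commutators of total size $O(\ell)$, and that $|g_i|=O(\ell)$. Expand
all arguments by Lemma \ref{multi}. Every factor is a value of $\delta_d$
of size $O(\ell)$, so
$$A\bigl(\delta(\cj{g_1}{W_1},\dots,\cj{g_e}{W_e})\bigr)
=O(\ell\,m_1\cdots m_e). \eqno(4.1)$$

Next we remove the conjugators. Write $\cj{g_i}{W_i}=W_i\,[W_i\iv,g_i]$ and
apply Lemma \ref{multi} to these products of two factors. The first factor
of the expansion is $\delta(W_1,\dots,W_e)$. In each of the other $2^e-1$
factors, some argument is a single commutator of size $O(\ell)$. So (4.1)
gives
$$A\bigl(\delta(\cj{g_1}{W_1},\dots,\cj{g_e}{W_e})\bigr)
\le A\bigl(\delta(W_1,\dots,W_e)\bigr)+O(\ell E(\lambda)). \eqno(4.2)$$

It remains to estimate $A(\delta(W_1,\dots,W_e))$. We subdivide the
arguments and remove the new conjugators after every subdivision. Assign to
the commutators of $W_i$ consecutive half-open subintervals of
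$[0,\lambda_i)$, with lengths equal to their sizes. For an interval $I$,
let $W_i(I)$ be the product of those commutators whose subintervals are
contained in $I$. For a power of two $B$ put
$$a(B)=\sum A\bigl(\delta(W_1(I_1),\dots,W_e(I_e))\bigr),$$
where each $I_i$ runs over the intervals $[jB,(j+1)B)$, $j\ge0$. Sizes are
at least 2, so $a(1)=0$. If $B\ge\ell$, then
$a(B)=A(\delta(W_1,\dots,W_e))$.

Let $2\le B\le2\ell$ and $\mu_i=\min(B,\lambda_i)$. Then
$W_i(I_i)\in P(\mu_i)$. The element $W_i(I_i)$ is trivial unless $I_i$
meets $[0,\lambda_i)$, and there are at most $2\lambda_i/\mu_i$ such
intervals. If $I_i',I_i''$ are the halves of $I_i$, then
$$W_i(I_i)=W_i(I_i')\,c_i\,W_i(I_i''),$$
where $c_i$ is trivial or is one commutator of size at most $B$. Expand a
term of $a(B)$ by Lemma \ref{multi} into $3^e$ factors, with conjugators of
length $O(B)$. A factor involving some $c_i$ costs $O(BE(\mu))$ by (4.1).
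By (4.2), each of the remaining factors costs at most the corresponding
term of $a(B/2)$ plus $O(BE(\mu))$. Therefore
$$a(B)\le a(B/2)+O\Bigl(BE(\mu)\prod_i\frac{\lambda_i}{\mu_i}\Bigr)
=a(B/2)+O\Bigl(\Pi(\lambda)\sum_i\frac{B}{\mu_i}\Bigr).$$
Since $B/\mu_i\le2\ell/\lambda_i$, the last term is $O(\ell E(\lambda))$.
Summing over the $O(\log(2\ell))$ values of $B$ completes the proof.
$\Box$

\begin{lm}\label{upper}
$f_{\delta_d}(n)=\Ot(n^e)$.
\end{lm}

$\Box$ Divide $w$ into patterns by Lemma \ref{pat}. By Lemma \ref{sort}, in
each pattern we have $W_i\in P(\lambda_i)$ with
$\lambda_i=O(s_i\log^2(2s_i))$. By Lemma \ref{cost}, the cost of the
pattern is at most $\Ot(n)E(s)$. The sum of these costs is $\Ot(n^e)$.
$\Box$

\section{Ranks of coefficient matrices}

Let $v$ be either $\delta_d$ or a left-normed commutator
$[x_1,\dots,x_k]$, and let $k$ be its weight. Consider the Magnus
expansion $x\mapsto1+x$ of $F$ into non-commutative power series. For $w$
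in the $k$-th term $\gamma_k(F)$ of the lower central series, let
$\tau(w)$ be the homogeneous part of degree $k$. The map $\tau$ is additive
and invariant under conjugation. The polynomial $\tau(v(X_1,\dots,X_k))$ is
the Lie commutator of shape $v$ in the linear parts of the $X_i$. Hence it
is a signed sum of $2^{k-1}$ products of linear forms, and these forms
involve only letters occurring in the $X_i$.

\begin{lm}\label{rank}
If $k=2h$, then $N_v(n)=\Omega(n^h)$ and $f_v(n)=\Omega(n^h\log n)$. If
$k=2h+1\ge3$, then $f_v(n)=\Omega(n^{h+1})$.
\end{lm}

$\Box$ Let $m$ be a large power of two. For $1\le a\le h$ put
$$\Omega_a=(x_{a1}y_{a1}\cdots x_{am}y_{am})
(x_{a1}\cdots x_{am}\,y_{a1}\cdots y_{am})\iv\in F',$$
where the $2hm$ letters are distinct. The coefficient $M_{ij}$ of
$x_{ai}y_{aj}$ in the expansion of $\Omega_a$ is $-1$ for $i>j$ and $0$
otherwise. So the matrix $M$ has rank $m-1$.

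Let $k=2h$. Take $w=\delta_{d-1}(\Omega_1,\dots,\Omega_h)$ if $v=\delta_d$,
and $w=[\Omega_1,\dots,\Omega_h]$ if $v$ is left-normed. Then $w$ lies in
the verbal subgroup, and $|w|=O(m)$. To a homogeneous polynomial of degree
$k$ assign the matrix whose entry in row $(i_1,\dots,i_h)$ and column
$(j_1,\dots,j_h)$ is the coefficient of
$$x_{1i_1}y_{1j_1}\cdots x_{hi_h}y_{hj_h}. \eqno(5.1)$$
The matrix of $\tau(w)$ is the Kronecker power $M^{\otimes h}$. A product
of linear forms gives a matrix of rank at most 1, so a factor of (1.1)
gives a matrix of rank at most $2^{k-1}$. Hence $N\ge2^{1-k}(m-1)^h$.

To gain the logarithm, let $B\le m/2$ be a power of two. Choose independent
random subsets $S,S'\subset\{1,\dots,m\}$, taking each index independently
with probability $1/B$. Keep only the rows with $i_1\in S$ and the columns
with $j_1\in S'$. The matrix of a factor of size $\sigma$ becomes zero
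unless its substituted words contain some $x_{1i}$ with $i\in S$ and some
$y_{1j}$ with $j\in S'$. The probability of this event is at most
$\min(1,\sigma^2/B^2)$.

Divide $\{1,\dots,m\}$ into intervals of length $2B$. With probability
greater than $1/3$, a given interval has an element of $S'$ in its first
half and an element of $S$ in its second half. Such intervals give a
triangular submatrix of $M$ with non-zero diagonal. Taking expected ranks,
we obtain
$$2^{k-1}\sum_j\min(1,\sigma_j^2/B^2)\ \ge\ \frac{m}{6B}\,(m-1)^{h-1}.$$
Multiply by $B$ and sum over $B$. Since
$$\sum_{B=1,2,4,\dots}\min(B,\sigma^2/B)\le4\sigma, \eqno(5.2)$$
we get $\sum_j\sigma_j=\Omega(m^h\log m)$.

Now let $k=2h+1$. Take $w=[\Omega_1,\dots,\Omega_h,z_1z_2\cdots z_m]$, where
the $z_l$ are new letters. For each $l$ use the monomials (5.1) multiplied
by $z_l$ on the right. The matrix of $\tau(w)$ is again $M^{\otimes h}$. A
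factor contributes rank at most $2^{k-1}$, and it contributes zero unless
$z_l$ occurs in its substituted words. So each $z_l$ occurs in at least
$2^{1-k}(m-1)^h$ factors, and $\sum_j\sigma_j=\Omega(m^{h+1})$. $\Box$

\medskip
{\large Proof of Theorem \ref{sol}.} $\Box$ The upper bounds are Lemmas
\ref{count} and \ref{upper}. The lower bounds follow from Lemma \ref{rank}
with $k=2^d$. $\Box$

\section{Strands on surfaces}

Let $m=2^s$, and let $\pi$ be the involution of $\{0,\dots,m-1\}$ which
reverses the $s$ binary digits of a number. Consider the word
$$w=(x_0x_1\cdots x_{m-1})(x_{\pi(0)}x_{\pi(1)}\cdots x_{\pi(m-1)})\iv$$
and any factorization $w=\prod_j\cj{u_j}{[X_j,Y_j]}$. Put
$\sigma_j=|X_j|+|Y_j|$. For a power of two $B$, let $g$ be the number of
factors with $\sigma_j>B$, and let $\chi=\sum_{\sigma_j\le B}\sigma_j^2$.
We shall show that $g$ and $\chi$ cannot both be small.

The factorization gives a map from a disc with holes to a wedge of circles.
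The outer boundary reads $w$, and the $j$-th hole is a quadrilateral
reading $X_jY_jX_j\iv Y_j\iv$. Make the map transverse to the midpoints of
the circles. Their preimages are disjoint curves labeled by letters, with
one endpoint at every letter of the boundary.

If $\sigma_j>B$, identify the opposite sides of the $j$-th hole according
to their labels. This creates a handle. If $\sigma_j\le B$, fill the hole
with a square and join corresponding letters of opposite sides by segments.
This creates at most $\sigma_j^2$ crossings. We obtain labeled curves with
at most $\chi$ crossings on an oriented surface of genus $g$ with one
boundary component. Each letter $x_i$ occurs exactly twice on the boundary,
so its two occurrences are joined by a curve. We call this curve a {\em
strand} and direct it from the first half of $w$ to the second. Erase all
closed curves.

Represent the surface as a $(4g+2)$-gon with $4g$ sides identified in pairs,
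the other two sides being the two halves of the boundary. Join the center
to the corners. This gives $4g+2$ triangles. Put the strands in general
position. The edges cut them into {\em chords}. Two chords of a triangle
are {\em linked} if their endpoints alternate on its boundary. There are at
most $\chi$ linked pairs. From now on we use only this bound and the order
of the endpoints on the edges.

\begin{lm}\label{normal}
We may assume that no chord has both ends on one side of its triangle.
\end{lm}

$\Box$ Take an innermost such chord, with ends $p,p'$. Its side is not a
boundary edge, since every strand joins the two different boundary edges.
If there are $q$ endpoints between $p$ and $p'$, the chord is linked with
$q$ chords. Erase it, and replace the chords $ap$ and $p'b$ of the
neighboring triangle by one chord $ab$. Another chord of that triangle
which separates $a$ from $b$ separates one of the pairs $(a,p)$, $(p,p')$,
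$(p',b)$. At most $q$ chords separate $p$ from $p'$. So the number of
linked pairs does not increase. The ends of the strands are unchanged and
the number of chords decreases, so the process stops. $\Box$

\medskip
When a strand meets an edge, its {\em rank} is the number of its point
among all endpoints on this edge, counted from left to right as seen in the
direction of the strand.

Consider a passage of a strand through a triangle. Let $r$ and $r'$ be its
ranks at the entrance and at the exit, and let its chord be linked with $k$
chords. Suppose that the entrance side has $t$ endpoints, $a$ of which are
joined to the left side, and that the right side has $t'$ endpoints. For an
integer $\rho$ put $\psi(\rho)=\rho$ if the strand turns left, and
$\psi(\rho)=\rho-t+t'$ if it turns right. We have
$$|r'-\psi(r)|\le k. \eqno(6.1)$$
Indeed, our chord cuts off a corner of the triangle. The numbers of
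endpoints on the two sides of this corner differ by $|r'-\psi(r)|$, and by
Lemma \ref{normal} a chord with both ends in the corner joins its two
sides. Also
$$r\le a+k\ \hbox{ for a left turn},\qquad
r\ge a+1-k\ \hbox{ for a right turn}. \eqno(6.2)$$
For example, in the case of a left turn at least $r-a$ of the first $r-1$
points of the entrance side are joined to the right side, and their chords
are linked with ours.

Define the {\em weight} of the passage to be
$\min\bigl(1,B^2/(r-a-\frac12)^2\bigr)$. Its {\em load} is its weight plus
$k/B$. The load of a strand is the sum of the loads of its passages.
Passages entering a given triangle through a given side have different
ranks, so their weights add up to at most $4B$. Hence the total load of all
strands is at most
$$12(4g+2)B+2\chi/B. \eqno(6.3)$$

The next lemma says that strands of small load have few possible
destinations.

\begin{lm}\label{code}
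There is an absolute constant $C>1$ with the following property. Let
$\kappa\ge1$. Consider the strands of load at most $\kappa$ whose initial
ranks lie in a given set of $B$ consecutive integers. Their final ranks can
be covered by at most $C^\kappa$ intervals of length $2B$.
\end{lm}

$\Box$ Follow such a strand, keeping an integer estimate $\rho$ of its
rank. At the start, $\rho$ is the first of the given $B$ integers. At each
passage we predict a left turn if $\rho\le a$ and a right turn otherwise.
Then we replace $\rho$ by $\psi(\rho)$, using the actual turn.

Cut the strand into {\em phases} after every wrong prediction. The last
phase has no wrong predictions and may be empty. We shall correct $\rho$ at
the end of each phase so that it is within $B$ of the rank.

Consider one phase. Let $K$ be the sum of its weights and $L$ the sum of
its numbers $k$, and put $q=1+\lceil L/B\rceil$. By (6.1), the error of the
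estimate never exceeds $B$ plus the sum of the numbers $k$ over the
completed passages of the phase. In particular it is at most $qB$. So for
the correction it suffices to add $zB$ to $\rho$, where $z$ is an integer
and $|z|\le q$.

Call a passage of the phase {\em critical} if $|\rho-a-\frac12|\le qB$ at
its entrance. By (6.2) and the bound for the error, a wrongly predicted
passage is critical. At a critical passage $|r-a-\frac12|\le2qB$, so its
weight is at least $1/(4q^2)$. Thus the number $i$ of critical passages in
the phase satisfies
$$i\le4q^2K. \eqno(6.4)$$

The list of the triples $(q,i,z)$ for all phases determines the final value
of $\rho$. Indeed, in each phase but the last, one follows the predictions
up to the $i$-th critical passage, makes the opposite turn there, and adds
$zB$. In the last phase one follows the predictions to the boundary and
adds $zB$. So the list determines the final rank to within $B$.

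It remains to count the lists. In every phase but the last, $i\ge1$. If
$q\le2$, then $K\ge1/16$ by (6.4), and if $q\ge3$, then $L/B>1$. Hence
there are at most $16\kappa+1$ phases. Put $j=1+\lfloor i/q^2\rfloor$. Since
$q\le2+L/B$ and $j\le1+4K$, the sum of all numbers $q$ and $j$ is
$O(\kappa)$. There are $2^{O(\kappa)}$ sequences of positive integers with
such a sum. Given $q$ and $j$, there are at most $q^2(2q+1)\le8^q$ choices
of $i$ and $z$. Therefore the number of lists is $2^{O(\kappa)}$. $\Box$

\medskip
{\large Proof of Theorem \ref{ab}.} $\Box$ The upper bound is contained in
Lemma \ref{sort}.

For the lower bound let $B=2^b$, where $4B^2\le m$. Divide the indices
$0,\dots,m-1$ into consecutive sets of $B$ elements. Within one set the
values of $\pi$ differ by non-zero multiples of $m/B$, which is greater
than $2B$. So an interval of length $2B$ contains the final rank of at most
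one strand of this set.

Put $\kappa=(b-1)/\log_2C$. There is an absolute constant $b_0$ such that
$\kappa\ge1$ for $b\ge b_0$. For such $b$, Lemma \ref{code} shows that at
most $B/2$ strands of each set have load at most $\kappa$. Thus the total
load is at least $m\kappa/2$. Comparing this with (6.3) and recalling the
definitions of $g$ and $\chi$, we get
$$24B+48\sum_j\min(B,\sigma_j^2/B)\ \ge\ \frac{m(b-1)}{2\log_2C}.$$
Sum these inequalities over $b_0\le b\le s/2-1$. By (5.2), the sum of the
left-hand sides is $O(\sqrt m+\sum_j\sigma_j)$. The sum of the right-hand
sides is $\Omega(ms^2)$. Hence $\sum_j\sigma_j=\Omega(m\log^2m)$. Since
$|w|=2m$ and the verbal Dehn function is non-decreasing, the theorem
follows. $\Box$

\section{Nilpotent groups of class 2}

In this section $v=[[x_1,x_2],x_3]$. Each fixed identity of this variety
has a fixed factorization (1.1). So an application of such an identity to
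words of total length $s$ costs $O(s)$.

\begin{lm}\label{elim}
Let $w\in\gamma_3(F)$ have length at most $n$, and let $x^{\pm1}$ occur
$k\ge1$ times in $w$. Let $w_0$ be obtained from $w$ by deleting these
occurrences. Then $w_0\in\gamma_3(F)$ and
$A_v(ww_0\iv)=O(kn\log^2(2n))$.
\end{lm}

$\Box$ The word $w_0$ is an image of $w$ under an endomorphism, which gives
the first statement. Let $\epsilon_1,\dots,\epsilon_k$ be the exponents of
the occurrences of $x$, and let $g_i$ be the prefix of $w_0$ which precedes
the $i$-th occurrence. Since $\sum_i\epsilon_i=0$, we have
$$ww_0\iv=\prod_{i=1}^k\cj{g_i}{x^{\epsilon_i}}
=\prod_{i=1}^k x^{t_i}[g_i,x^{\epsilon_i}]x^{-t_i},\qquad
t_i=\epsilon_1+\dots+\epsilon_{i-1}.$$
The identities $z[y,x^{\pm1}]z\iv=[y^{\pm1},x]$ turn this product into
$\prod_i[g_i^{\epsilon_i},x]$ at cost $O(kn)$. Now apply the identity
$[y,x][z,x]=[yz,x]$ to adjacent pairs of factors, then to pairs of the
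results, and so on. Each of the $O(\log(2k))$ rounds costs $O(kn)$. We
arrive at $[g,x]$, where $g=\prod_ig_i^{\epsilon_i}$ and $|g|\le kn\le n^2$.

The element $[g,x]$ lies in $\gamma_3(F)$, and $g$ does not involve $x$.
The part of degree 2 of the Magnus expansion then shows that $g\in F'$. By
Lemma \ref{sort}, $g$ is a product of commutators of total size
$O(kn\log^2(2n))$. Moving $x$ past a commutator of size $\sigma$ costs at
most $\sigma+1$. Hence $A_v([g,x])=O(kn\log^2(2n))$. $\Box$

\medskip
{\large Proof of Theorem \ref{nil}.} $\Box$ The lower bounds follow from
Lemma \ref{rank} with $k=c+1$. For $c=2$, delete the variables of $w$ one at
a time using Lemma \ref{elim}. The numbers of their occurrences add up to
at most $n$, so the total cost is $O(n^2\log^2n)$. $\Box$

\end{document}
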